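\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[A short proof of the Jacobi heat kernel estimates]
    {A short proof of the sharp estimates\\ of the Jacobi heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\def\ab{\alpha,\beta}
\def\D{\mathcal D}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the two-sided Gaussian estimates of the Jacobi heat kernel.
Two Bessel heat kernels, one for each endpoint of the interval, are joined by a cutoff function.
Two explicit changes of the time variable then turn the result into a supersolution and a subsolution
of the Jacobi heat equation. The argument works at once for all type parameters $\ab > -1$,
and it gives the exact constant $1/4$ in the exponent of both bounds.
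\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\ab > -1$, denote by $P_n^{\ab}$ the Jacobi polynomials, normalized as in \cite{Sz}, and put
$h_n^{\ab} = \int_{-1}^1 [P_n^{\ab}(x)]^2 (1-x)^{\alpha}(1+x)^{\beta}\,dx$.
This note concerns the size of the Jacobi heat kernel
\begin{equation} \label{series}
G_t^{\ab}(x,y) = \sum_{n=0}^{\infty} e^{-t n(n+\alpha+\beta+1)}\,
	\frac{P_n^{\ab}(x) P_n^{\ab}(y)}{h_n^{\ab}}, \qquad x,y \in [-1,1], \quad t>0.
\end{equation}
We compare it with the elementary function
$$
Z_t(\theta,\varphi) = \big[ t + \theta \varphi \big]^{-\alpha-1/2}\,
	\big[ t + (\pi-\theta)(\pi-\varphi)\big]^{-\beta-1/2}
	\, \frac{1}{\sqrt{t}} \exp\bigg( -\frac{(\theta-\varphi)^2}{4t}\bigg),
$$
and give a new proof of the following theorem.

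\begin{bigthm} \label{thm:main}
Let $\ab > -1$ and $T>0$. There is a constant $C=C(\alpha,\beta,T)>0$ such that
$$
C^{-1} Z_t(\theta,\varphi) \le G_t^{\ab}(\cos\theta,\cos\varphi) \le C\, Z_t(\theta,\varphi),
	\qquad \theta,\varphi \in [0,\pi], \quad 0<t\le T,
$$
and
$$
C^{-1} \le G_t^{\ab}(x,y) \le C, \qquad x,y \in [-1,1], \quad t \ge T.
$$
Furthermore, $G_t^{\ab}$ converges to $1/h_0^{\ab}$ uniformly on $[-1,1]^2$ as $t \to \infty$.
\end{bigthm}

This contains the main theorem of Nowak and Sj\"ogren \cite{NS}. There it is assumed that
$\ab \ge -1/2$, and the constant $1/4$ in the exponent is replaced by unspecified positive constants,
$c_1$ in the lower bound and $c_2$ in the upper bound. Their proof starts from Gaussian bounds on
spheres. It passes to other parameters by iterating a consequence of the Dijksma--Koornwinder product
formula \cite{DK} and by comparing kernels of different types.
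Independently, Coulhon, Kerkyacharian and Petrushev \cite{CKP} obtained bounds with unspecified
$c_1,c_2$ for all $\ab>-1$. They verified volume doubling and a Poincar\'e inequality, and then appealed
to the general theory of Harnack inequalities and heat kernels in Dirichlet spaces.
Another derivation from general theory is given in \cite{KPX}.

With the constant $1/4$, Theorem \ref{thm:main} is due to Nowak, Sj\"ogren and Szarek.
They treated spheres in \cite{NSS1}, the range $\ab \ge -1/2$ in \cite{NSS2}, and the remaining parameters
in \cite{NSS3}, where the product formula had to be extended. Nowak, Plewa and Szarek \cite{NPS} have
unified these arguments, still on the basis of the product formula, and have estimated the constant $C$,
which we do not attempt.

The proof below needs no product formula, no Harnack inequality and no previously known heat kernel
bound, and it does not distinguish between values of the parameters. It quotes only textbook
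properties of Jacobi polynomials and of the Bessel function $I_\nu$.
For fixed $\varphi$ we write down an explicit function $U_t(\theta)$, comparable with
$Z_t(\theta,\varphi)$, that solves the Jacobi heat equation up to a relative error
$O(1+(\theta-\varphi)^2/t)$. The point is that such a large error does no harm. Since $(\theta-\varphi)^2/4t$
is the main term of $t\,\partial_t \log U_t$, the error can be absorbed by replacing $t$ with a suitable
$t + O(t^2)$, and this changes $Z_t$ by a bounded factor only. Thus a relative error $O(1/t)$ is allowed
away from $\varphi$, and there the pieces of $U_t$ need only have the right order of magnitude.

Several of the ingredients have been used before. Chen and Stroock \cite{CS} and Epstein and Mazzeo
\cite{EM} approximate Wright--Fisher (that is, Jacobi type) heat kernels near an endpoint by kernels of
Bessel type, and the parametrix in \cite{EM} is obtained by pasting together the models at the two
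endpoints. Nowak and Roncal \cite{NR} transferred heat kernel bounds from a Jacobi operator to a Bessel
operator that differs from it by a bounded potential.
The closest argument known to us is Plewa's proof \cite[Section 4.1]{Pl} of short time bounds for the
\emph{non-compact} Jacobi heat kernel; see also the work of Graczyk and Sawyer discussed there.
He multiplies the Bessel kernel by the square root of a ratio of densities, and absorbs the resulting
bounded error by factors $e^{\pm Ct}$. Our function $V_t$ and formula \eqref{errV} are the compact
counterparts of this. In his setting there is no second singular endpoint. What we add is the treatment of
that endpoint by a crude gluing followed by the change of time.
Finally, Lemma \ref{lem:comp} is a version of the standard Duhamel comparison argument, as used for
instance by Cheeger and Yau \cite{CY}.

Section \ref{sec:prel} recalls the Jacobi setting in the trigonometric variable.
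Section \ref{sec:prep} contains a comparison principle and the properties of the Bessel heat kernel that
we need. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

Both $X \lesssim Y$ and $X = O(Y)$ mean that $|X| \le CY$, and $X \simeq Y$ means that
$C^{-1}Y \le X \le CY$. Unless we say otherwise, $C$ depends only on the type parameters.
A prime on a function of $t$ and $\theta$ denotes the derivative in $\theta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries} \label{sec:prel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\ab>-1$. The substitution $x=\cos\theta$ carries $(1-x)^{\alpha}(1+x)^{\beta}dx$ to the finite measure
$$
d\mu(\theta) = m(\theta)\,d\theta, \qquad
m(\theta) = 2^{\alpha+\beta+1}\Big(\sin\frac{\theta}2\Big)^{2\alpha+1}\Big(\cos\frac{\theta}2\Big)^{2\beta+1},
$$
on $[0,\pi]$. Define
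$$
Lu = \frac{(mu')'}{m} = u'' + b u', \qquad
b(\theta) = \Big(\alpha+\frac12\Big)\cot\frac{\theta}2 - \Big(\beta+\frac12\Big)\tan\frac{\theta}2 .
$$
The functions $p_n(\theta) = (h_n^{\ab})^{-1/2} P_n^{\ab}(\cos\theta)$ are orthonormal in $L^2(d\mu)$,
they satisfy $Lp_n = -\lambda_n p_n$ with $\lambda_n = n(n+\alpha+\beta+1)$, and $\|p_n\|_{\infty}$ grows at
most polynomially in $n$; see \cite[(4.2.1), (4.3.3), (7.32.2)]{Sz}. Consequently, for each $t>0$ the series
$$
g_t(\theta,\varphi) := G_t^{\ab}(\cos\theta,\cos\varphi)
	= \sum_{n=0}^{\infty} e^{-t\lambda_n} p_n(\theta)p_n(\varphi)
$$
converges uniformly to a continuous symmetric function. For $f \in C[0,\pi]$ we write
$$
T_t f(\theta) = \int_0^{\pi} g_t(\theta,\psi) f(\psi)\,d\mu(\psi), \quad t>0, \qquad T_0f=f.
$$
Orthonormality gives $T_t 1 = 1$ and $g_{t+s}(\cdot,\varphi) = T_t\, g_s(\cdot,\varphi)$.
If $f$ is a \emph{cosine polynomial}, that is, a polynomial in $\cos\theta$, then $T_tf$ is a finite sum
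$\sum c_n e^{-t\lambda_n}p_n$, and so $\partial_t T_tf = LT_tf$ for $t \ge 0$.
We shall also use the symmetry
\begin{equation} \label{sym}
G_t^{\ab}(x,y) = G_t^{\beta,\alpha}(-x,-y),
\end{equation}
which follows from $P_n^{\ab}(-x) = (-1)^n P_n^{\beta,\alpha}(x)$, see \cite[(4.1.3)]{Sz}.

Let $\D = \{u \in C^2[0,\pi] : u'(0)=u'(\pi)=0\}$. This space contains the cosine polynomials.
For $u \in \D$, the function $Lu$ extends continuously to $[0,\pi]$, with
$Lu(0) = (2\alpha+2)u''(0)$ and $Lu(\pi) = (2\beta+2)u''(\pi)$. Since $\ab>-1$, it follows that
\begin{equation} \label{min}
Lu(\theta_0) \ge 0 \quad \textrm{if $u \in \D$ attains its minimum at $\theta_0 \in [0,\pi]$}.
\end{equation}
Moreover,
\begin{equation} \label{green}
\int_0^{\pi} v\,Lu\,d\mu = \int_0^{\pi} u\,Lv\,d\mu, \qquad u,v \in \D,
\end{equation}
because the boundary term $m(vu'-uv')$ is $O(\theta^{2\alpha+2})$ near $0$ and
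$O((\pi-\theta)^{2\beta+2})$ near $\pi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preparatory results} \label{sec:prep}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Comparison principle}
The positivity of the Jacobi heat kernel goes back to Karlin and McGregor \cite{KM}.
We need only nonnegativity, and we include its short proof.

\begin{lem} \label{lem:comp}
\textup{(a)} The kernel $g_t$ is nonnegative for every $t>0$.

\textup{(b)} Let $\varphi \in [0,\pi]$. Let $u_t(\theta) \ge 0$ be smooth on $(0,t_0]\times[0,\pi]$, with
$u_t \in \D$ for each $t$, and suppose that
\begin{equation} \label{delta}
\lim_{t \to 0^+} \int_0^{\pi} f u_t\,d\mu = f(\varphi), \qquad f \in C[0,\pi].
\end{equation}
If $(\partial_t-L)u_t \ge 0$ on $(0,t_0]\times(0,\pi)$, then $u_t \ge g_t(\cdot,\varphi)$ for $0<t\le t_0$.
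The same holds with both inequalities reversed.
\end{lem}

\begin{proof}
By the Weierstrass theorem, a continuous function on $[0,\pi]$ is nonnegative as soon as its integral against
$f\,d\mu$ is nonnegative for every cosine polynomial $f \ge 0$. Fix such an $f$.

(a) For $\varepsilon>0$, the function $v = T_tf + \varepsilon(1+t)$ is positive at $t=0$ and satisfies
$(\partial_t-L)v = \varepsilon$. If it had a zero, then at a zero with the least value of $t$ we would have
$\partial_t v \le 0$ and, by \eqref{min}, $Lv \ge 0$. This is impossible. Letting $\varepsilon \to 0$, we get
$T_tf \ge 0$, and hence $g_t \ge 0$.

(b) Fix $t \in (0,t_0]$ and let $\Phi(s) = \int (T_{t-s}f)\, u_s\,d\mu$ for $0<s\le t$.
By \eqref{green} and (a),
$$
\frac{d\Phi}{ds} = \int_0^{\pi} (T_{t-s}f)\,(\partial_s - L)u_s\,d\mu \ge 0.
$$
Since $T_{t-s}f \to T_tf$ uniformly as $s \to 0^+$, and $\int u_s\,d\mu \to 1$, we see from \eqref{delta}
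that $\Phi(0^+) = T_tf(\varphi)$. So the inequality $\Phi(t) \ge \Phi(0^+)$ says that
$\int f\,[u_t - g_t(\cdot,\varphi)]\,d\mu \ge 0$, as required. In the reverse case $\Phi$ is nonincreasing.
\end{proof}

\subsection*{Bessel heat kernel}
For $\nu>-1$, let $F_\nu(z) = z^{-\nu}I_\nu(z)$, where $I_\nu$ is the modified Bessel function of the first
kind. Then $F_\nu$ is entire, even, and positive on the real line, and
\begin{equation} \label{ode}
F_\nu''(z) + \frac{2\nu+1}{z}F_\nu'(z) = F_\nu(z), \qquad F_\nu'(z) = zF_{\nu+1}(z),
\end{equation}
\begin{equation} \label{asym}
F_\nu(z) = (2\pi)^{-1/2} z^{-\nu-1/2} e^z \big(1+O(1/z)\big), \qquad z \ge 1;
\end{equation}
see \cite[10.25.1, 10.25.2, 10.29.4, 10.40.1]{NIST}. These facts imply that
\begin{equation} \label{F}
F_\nu(z) \simeq (1+z)^{-\nu-1/2}e^z, \qquad
r(z) := 1-\frac{F_\nu'(z)}{F_\nu(z)} = O\Big(\frac{1}{1+z}\Big), \qquad z \ge 0.
\end{equation}
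The Bessel heat kernel is the function
$$
K_t^{\nu}(\theta,\varphi) = (2t)^{-\nu-1}\exp\bigg(-\frac{\theta^2+\varphi^2}{4t}\bigg)
	F_\nu\Big(\frac{\theta\varphi}{2t}\Big).
$$
It is smooth, positive and even in $\theta$.

\begin{lem} \label{lem:bes}
Let $\nu>-1$. For $t>0$ and $\theta,\varphi \in [0,\pi]$, the function $K = K_t^{\nu}(\theta,\varphi)$ satisfies
\begin{gather}
\partial_t K = K'' + \frac{2\nu+1}{\theta}K' \qquad (\theta \ne 0), \label{K1} \\
K \simeq [t+\theta\varphi]^{-\nu-1/2}\,\frac{1}{\sqrt t}\exp\bigg(-\frac{(\theta-\varphi)^2}{4t}\bigg),
	\label{K2} \\
t\,\partial_t K = \bigg(\frac{(\theta-\varphi)^2}{4t} + O(1)\bigg)K, \qquad |K'| \lesssim \frac{K}{t}.
	\label{K3}
\end{gather}
\end{lem}

\begin{proof}
Put $z = \theta\varphi/2t$ and $F=F_\nu(z)$, and note that
$(\theta^2+\varphi^2)/4t - z = (\theta-\varphi)^2/4t$. Then \eqref{K2} follows from the first part of \eqref{F}.
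Differentiation gives
$$
\frac{t\,\partial_t K}{K} = -\nu-1+\frac{\theta^2+\varphi^2}{4t} - z\frac{F'}{F}
	= \frac{(\theta-\varphi)^2}{4t} -\nu-1 + z\,r(z),
\qquad
\frac{tK'}{K} = -\frac{\theta}{2} + \frac{\varphi}{2}\,\frac{F'}{F},
$$
so \eqref{K3} follows from the second part of \eqref{F}. One more differentiation gives
$$
\frac{t}{K}\Big(K''+\frac{2\nu+1}{\theta}K'\Big) = -\nu-1+\frac{\theta^2}{4t} - z\frac{F'}{F}
	+ \frac{\varphi^2}{4tF}\Big(F''+\frac{2\nu+1}{z}F'\Big)
$$
for $z>0$. By \eqref{ode} this equals $t\,\partial_tK/K$, and the case $\varphi=0$ of \eqref{K1} follows by
continuity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The limit as $t \to \infty$ is obtained from \eqref{series} by dominated convergence, since $\lambda_n>0$ for
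$n \ge 1$ and $\|p_n\|_{\infty}$ grows at most polynomially. For the rest of the theorem, it suffices to find
$t_0 = t_0(\ab)>0$ such that
\begin{equation} \label{goal}
g_t(\theta,\varphi) \simeq Z_t(\theta,\varphi), \qquad \theta,\varphi \in [0,\pi], \quad 0<t\le t_0.
\end{equation}
Indeed, let $s = \min(t_0,T)$, and let the constants in this paragraph depend also on $T$.
Then $Z_t \simeq 1$ for $s \le t \le T$, and so $g_s \simeq 1$ by \eqref{goal}. As $T_{t-s}$ preserves positivity and
constants, $g_t(\cdot,\varphi) = T_{t-s}\,g_s(\cdot,\varphi) \simeq 1$ for all $t \ge s$.
This covers both $s \le t \le T$ and $t \ge T$.

By continuity and \eqref{sym}, we may assume in \eqref{goal} that
$$
0 < \varphi \le \pi/2.
$$
We fix such a $\varphi$, write $Z_t = Z_t(\theta,\varphi)$, and consider only $0<t\le 1$.
Apart from one indicated place, all implicit constants will be independent of $\varphi$.
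There are three steps.
\begin{itemize}
\item[\textbf{1.}] Join two Bessel kernels into a function $U_t \simeq Z_t$ that satisfies \eqref{delta}.
\item[\textbf{2.}] Bound $(\partial_t-L)U_t$ in terms of $t\,\partial_tU_t$ and $U_t$.
\item[\textbf{3.}] Change the time variable and apply the comparison principle.
\end{itemize}

\subsection*{Step 1}
The function $w(\theta) = (\theta^{2\alpha+1}/m(\theta))^{1/2}$ extends to a smooth, positive and even function on
$(-\pi,\pi)$. Define
\begin{align*}
V_t(\theta) & = w(\theta)\,w(\varphi)\,K_t^{\alpha}(\theta,\varphi), & & 0 \le \theta \le 3\pi/4, \\
W_t(\theta) & = (t+\varphi)^{-\alpha-1/2}\,K_t^{\beta}(\pi-\theta,\pi-\varphi), & & 2\pi/3 \le \theta \le \pi.
\end{align*}
On the first interval $w \simeq 1$ and $t+(\pi-\theta)(\pi-\varphi) \simeq 1$, and on the second
$t+\theta\varphi \simeq t+\varphi$. So Lemma \ref{lem:bes} shows that each of the functions $Y_t=V_t$ and $Y_t=W_t$
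satisfies, on its own interval,
\begin{equation} \label{Y}
Y_t \simeq Z_t, \qquad t\,\partial_t Y_t = \bigg(\frac{(\theta-\varphi)^2}{4t}+O(1)\bigg)Y_t,
	\qquad |Y_t'| \lesssim \frac{Z_t}{t}.
\end{equation}
Fix a smooth function $\chi \colon [0,\pi] \to [0,1]$ that equals $1$ on $[0,2\pi/3]$ and $0$ on $[3\pi/4,\pi]$, and
set
$$
U_t = \chi V_t + (1-\chi)W_t .
$$
Then $U_t(\theta)$ is smooth, and $U_t \in \D$ because $V_t$ is even about $0$ and $W_t$ is even about $\pi$.
From \eqref{Y} we get, on all of $[0,\pi]$,
\begin{equation} \label{U}
U_t \simeq Z_t, \qquad t\,\partial_t U_t = \bigg(\frac{(\theta-\varphi)^2}{4t}+O(1)\bigg)U_t.
\end{equation}

To see that $U_t$ satisfies \eqref{delta}, consider the neighborhood $[\varphi/2,2\pi/3]$ of $\varphi$.
Outside it, $U_t \simeq Z_t$ tends to $0$ uniformly as $t \to 0^+$. Inside it, $U_t=V_t$, and \eqref{asym} gives
$$
U_t(\theta)\,m(\theta) = \bigg(\frac{m(\theta)}{m(\varphi)}\bigg)^{1/2}
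	\frac{1}{\sqrt{4\pi t}}\exp\bigg(-\frac{(\theta-\varphi)^2}{4t}\bigg)\big(1+O(t)\big),
$$
where the constant in $O(t)$ depends on $\varphi$. Since the Gauss--Weierstrass kernel is an approximate identity,
\eqref{delta} follows.

\subsection*{Step 2}
The choice of $w$ ensures that $b + 2w'/w = (2\alpha+1)/\theta$. Thus, for $K = K_t^{\alpha}(\theta,\varphi)$,
$$
L(wK) = w\Big(K''+\frac{2\alpha+1}{\theta}K'\Big) + K\,Lw = \partial_t(wK) + K\,Lw,
$$
by \eqref{K1}. The function $Lw$ is bounded on $(0,3\pi/4]$, because $w'(0)=0$. Hence
\begin{equation} \label{errV}
(\partial_t-L)V_t = -\frac{Lw}{w}\,V_t = O(Z_t), \qquad 0 < \theta \le 3\pi/4.
\end{equation}
Next, $b(\theta) + (2\beta+1)/(\pi-\theta)$ is bounded on $[2\pi/3,\pi)$. By \eqref{K1} and \eqref{Y},
\begin{equation} \label{errW}
(\partial_t-L)W_t = -\frac{\alpha+1/2}{t+\varphi}\,W_t - \Big(b+\frac{2\beta+1}{\pi-\theta}\Big)W_t'
	= O\Big(\frac{Z_t}{t}\Big), \qquad 2\pi/3 \le \theta < \pi.
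\end{equation}
The product rule gives
$$
(\partial_t-L)U_t = \chi\,(\partial_t-L)V_t + (1-\chi)(\partial_t-L)W_t - 2\chi'(V_t'-W_t') - (L\chi)(V_t-W_t).
$$
The first term on the right is $O(Z_t)$, by \eqref{errV}. The other three are $O(Z_t/t)$, by \eqref{errW} and
\eqref{Y}, and they vanish unless $\theta \ge 2\pi/3$, in which case $\theta-\varphi \ge \pi/6$. Therefore
$$
|(\partial_t-L)U_t| \lesssim \bigg(1+\frac{(\theta-\varphi)^2}{t}\bigg)U_t.
$$
By \eqref{U}, we have $t^{-1}(\theta-\varphi)^2\,U_t = 4t\,\partial_tU_t + O(U_t)$.
So there are constants $A,B>0$, depending only on $\alpha$ and $\beta$, such that
\begin{equation} \label{key}
|(\partial_t-L)U_t| \le A\,t\,\partial_tU_t + B\,U_t, \qquad 0<\theta<\pi, \quad 0<t\le 1.
\end{equation}

\subsection*{Step 3}
Let $t_0 = A^{-1}\log(1+A)$, and define for $0<t\le t_0$
$$
\tau_+(t) = \frac{e^{At}-1}{A}, \qquad \tau_-(t) = \frac{1-e^{-At}}{A}, \qquad
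u_t^{\pm} = e^{\pm Bt}\,U_{\tau_{\pm}(t)}.
$$
Then $0<\tau_{\pm}\le 1$ and $d\tau_{\pm}/dt = 1 \pm A\tau_{\pm}$. Consequently,
$$
(\partial_t-L)u_t^{\pm} = e^{\pm Bt}\Big[(\partial_\tau-L)U_\tau \pm
	\big(A\,\tau\,\partial_\tau U_\tau + B\,U_\tau\big)\Big]_{\tau=\tau_{\pm}(t)} .
$$
By \eqref{key}, this is nonnegative for $u^+_t$ and nonpositive for $u^-_t$. Both functions inherit from $U_t$ the
other hypotheses of Lemma \ref{lem:comp}\,(b), and we conclude that
$$
e^{-Bt}\,U_{\tau_-(t)}(\theta) \le g_t(\theta,\varphi) \le e^{Bt}\,U_{\tau_+(t)}(\theta),
	\qquad \theta \in [0,\pi], \quad 0<t\le t_0.
$$
Finally, $\tau_{\pm}(t) \simeq t$ and $\tau_{\pm}(t) = t+O(t^2)$, so that $1/\tau_{\pm}(t) = 1/t + O(1)$.
Replacing $t$ by $\tau_{\pm}(t)$ therefore changes each factor of $Z_t$, the exponential included, by a factor
$\simeq 1$. Thus $U_{\tau_{\pm}(t)} \simeq Z_{\tau_{\pm}(t)} \simeq Z_t$.
This proves \eqref{goal}, and with it Theorem~\ref{thm:main}. \qed

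%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
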